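\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Self-avoiding Martingales and\\ Optimal Stopping under Nonlinear Expectation}
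\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cP_K$ be the nondominated family of laws of continuous martingales in $\R^3$ whose covariance rate lies between $I$ and $KI$. We study the problem of stopping the canonical process at a point which it has already visited, when the law is chosen adversely in $\cP_K$. For $K=1$ the value is one, by the theorem of Dvoretzky, Erd\H{o}s and Kakutani. We prove that the value is zero for large $K$. Namely, there is a uniformly elliptic martingale in $\R^3$ whose paths are almost surely simple curves. Its coordinates can be taken orthogonal, each with only two values of the volatility. Moreover, the laws carried by simple curves form a dense $G_\delta$ subset of $\cP_K$.

Both a large uncertainty and a dependence on the past are needed. The value remains one if $K<3/2$. It also remains one, for every $K$, if the adversary is restricted to Markov diffusions with measurable time-dependent coefficients.
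\end{abstract}

\section{Introduction}

Let $B$ be the canonical process on the space of continuous paths in $\R^3$, and let $\cP_K$ be the set of martingale laws under which $I\le d\langle B\rangle_t/dt\le KI$. For a family of laws $\cQ\subset\cP_K$, this paper is concerned with the problem
\begin{equation}\label{problem}
V(\cQ):=\sup_{\tau\in\cT}\ \inf_{\P\in\cQ}\E^\P[X_\tau],
\qquad\text{where}\qquad
X_t:=\1_{\{B_t=B_s\text{ for some }s<t\}},
\end{equation}
and $\cT$ is the set of stopping times with values in $[0,1]$. Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK} proved that Brownian motion in $\R^3$ has double points in every time interval, so that $V(\cP_1)=1$. The question is whether their theorem survives volatility uncertainty.

Our main result is that it does not. There is an absolute constant $K_0$ such that, for $K\ge K_0$, one can choose adapted volatilities $\sigma^1,\sigma^2,\sigma^3$ with values in $\{1,\sqrt K\}$ for which
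\[
t\longmapsto\Big(\int_0^t\sigma^1_s\,dW^1_s,\ \int_0^t\sigma^2_s\,dW^2_s,\ \int_0^t\sigma^3_s\,dW^3_s\Big)
\]
is almost surely injective. In fact this behavior is generic in the sense of Baire. In particular $V(\cP_K)=0$. In the opposite direction, we prove that $V(\cP_K)=1$ for $K<3/2$, and that $V(\cM_K)=1$ for all $K$, where $\cM_K$ consists of the Markov diffusions in $\cP_K$. Thus the value of \eqref{problem} undergoes a phase transition in $K$ which no Markov model can detect.

The construction faces two difficulties. First, the process has to avoid pieces of its own past which look like Brownian traces. These are connected sets of dimension two, whereas Brownian motion in $\R^3$ hits every compact set of dimension larger than one with positive probability. We show that a Brownian trace can nevertheless be avoided almost surely, by speeding up one coordinate whenever the process sits on a line segment which passes through a gap of the trace. Second, the pieces of path produced by this strategy are anisotropic, and they must be avoided in turn. A naive iteration would multiply the ellipticity ratio at each step. Since our strategy uses only one direction, which may be prescribed, we can always speed up the direction in which the piece to be avoided is slowest. The ratio then stays bounded. A category argument takes care of the infinitely many scales at which self-intersections occur.

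We note that adapted changes of covariance are known to affect the polarity of points and recurrence; see Gilbarg and Serrin \cite{GS} and Peres, Popov and Sousi \cite{PPS}. For self-intersections, Peres and Sousi \cite{PS} showed that the theorem of \cite{DEK} is stable under the addition of a deterministic $1/2$-H\"older drift. Benjamini and Kozma \cite{BK} coupled two random walks in the critical dimension four so that their traces are disjoint with positive probability. Under $G$-expectation, Wang and Zheng \cite{WZ} established quasi-sure versions of classical properties of the zeros, the local maxima and the irregularity of Brownian paths. To our knowledge, no uniformly elliptic martingale in $\R^3$ with simple paths was known, and the persistence of double points for Markov diffusions with merely measurable coefficients is also new.

The question arises from the work of Ekren, Touzi and Zhang \cite{ETZ} on optimal stopping under nonlinear expectation; see Nutz and Zhang \cite{NZ} and Bayraktar and Yao \cite{BY} for the adverse formulation used in \eqref{problem}. That theory goes beyond the classical one in two respects: the family of measures is nondominated, and the model is not Markov. Problem \eqref{problem} shows that the combination of the two changes the topology of the paths. By Girsanov's theorem its value is one under bounded drift uncertainty, and by our second theorem it is one under Markov volatility uncertainty. The main technical obstacle in \cite{ETZ} is that hitting times need not be quasi-continuous. Positive results on quasi-continuity were obtained by Song \cite{Song}, Hu, Wang and Zheng \cite{HWZ}, and Liu \cite{Liu}. Our theorem shows that, for large $K$, no quasi-continuous random variable can detect self-intersections.

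Section \ref{s:prelim} describes the families of measures and recalls three estimates. Section \ref{s:main} states the main results. The avoidance of a Brownian trace is proved in Section \ref{s:avoid}, and self-avoiding martingales are constructed in Section \ref{s:baire}. Section \ref{s:persist} treats small uncertainty and Markov models.

\section{Nondominated families of martingale measures}\label{s:prelim}

\subsection{The canonical space}

Let $\Omega:=\{\omega\in C([0,\infty),\R^3):\omega_0=0\}$, with the topology of locally uniform convergence, the canonical process $B$ and its natural filtration $(\cF_t)$. We write $Z[s,t]:=\{Z_u:s\le u\le t\}$ for the trace of a path $Z$, and call $Z$ \emph{simple} if it is injective on $[0,\infty)$. The closed ball of center $x$ and radius $r$ is denoted by $D(x,r)$, and $|A|$ is the Lebesgue measure of $A$.

For $K\ge1$, let $\cP_K$ be the set of probability measures on $\Omega$ under which $B$ is a martingale with absolutely continuous quadratic variation and $I\le d\langle B\rangle_t/dt\le KI$. It carries the weak topology. As in \cite{DHP,ETZ}, a property holds \emph{quasi-surely} if it holds almost surely under each $\P\in\cP_K$. A random variable is \emph{quasi-continuous} if, for each $\eps>0$, its restriction to some closed set $F$ with $\sup_{\P\in\cP_K}\P[F^c]<\eps$ is continuous.

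A \emph{Markov model} is a strong Markov family $(\P_{s,x})_{s\ge0,x\in\R^3}$ of weak solutions of $dB_t=a^{1/2}(t,B_t)\,dW_t$, $B_s=x$, where $a$ is Borel and $I\le a\le KI$. Uniqueness is not assumed. Let $\cM_K\subset\cP_K$ be the set of the laws $\P_{0,0}$ of all such models. Both $\cQ=\cP_K$ and $\cQ=\cM_K$ have the following property.
\begin{enumerate}
\item[(P)] \emph{For $\P\in\cQ$, $t\ge0$ and $\lambda>0$, the conditional law of $\lambda^{-1}(B_{t+\lambda^2\cdot}-B_t)$ given $\cF_t$ is almost surely in $\cQ$.}
\end{enumerate}

We shall use the following estimates of Krylov and of Krylov and Safonov \cite{KS}. See \cite[Chapter 2]{Kbook} for (i), \cite[Sections 2 and 3]{K21} for (ii), and \cite[Section 4]{K21} for (iii). In a Markov model, a bounded Borel function $h$ is \emph{caloric} in a cylinder if $h(t,B_t)$, stopped on leaving the cylinder, is a martingale from every starting point in it.

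\begin{prop}\label{p:krylov}
{\rm(i)} For $\P\in\cP_K$ and Borel $A\subset\R^3$, we have $\E^\P\int_0^T\1_A(B_t)\,dt\le C(K,T)|A|^{1/3}$.

{\rm(ii)} For compact $Q\subset(0,\infty)\times\R^3$ and $\eta>0$, there is $c=c(K,Q,\eta)>0$ such that $\E^\P\int_0^\infty\1_A(t,B_t)\,dt\ge c$ for all $\P\in\cP_K$ and all Borel $A\subset Q$ with $|A|\ge\eta$.

{\rm(iii)} In a Markov model, if $h\ge0$ is caloric in $[s,s+2\rho^2]\times D(x,2\rho)$, then $h(s+\rho^2,\tilde x)\le C(K)h(s,x)$ for all $\tilde x\in D(x,\rho)$.
\end{prop}

\subsection{Strong formulation}

Let $W$ be a three-dimensional Brownian motion with respect to a filtration $(\cG_t)$ satisfying the usual conditions. For a compact set $\Sigma$ of $3\times3$ matrices, let $\cA(\Sigma)$ be the set of progressively measurable $\Sigma$-valued processes, and put $Z^\sigma:=\int_0^\cdot\sigma_t\,dW_t$. The space $\cA(\Sigma)$ is complete for the metric
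\[
\Big(\E\int_0^\infty e^{-t}|\sigma_t-\tilde\sigma_t|^2dt\Big)^{1/2}.
\]
By a \emph{step process} we mean an element of $\cA(\Sigma)$ which takes finitely many values and is constant between the points of a deterministic locally finite grid. Step processes are dense. If $\sigma^n\to\sigma$, then $Z^{\sigma^n}\to Z^\sigma$ locally uniformly in probability. Hence, for $s<t<T$, any $x$, and any possibly random compact set $\Gamma$,
\begin{equation}\label{usc}
\begin{gathered}
\sigma\mapsto\P\big[Z^\sigma[0,s]\cap Z^\sigma[t,T]\ne\emptyset\big]
\quad\text{and}\quad
\sigma\mapsto\P\big[(x+Z^\sigma[s,T])\cap\Gamma\ne\emptyset\big]\\
\text{are upper semicontinuous.}
\end{gathered}
\end{equation}

\section{Stopping at a double point}\label{s:main}

For a unit vector $e$, let $S_e:=I+(\sqrt K-1)ee^{\top}$ be the dilation by $\sqrt K$ in the direction $e$.

\begin{assum}\label{a:sigma}
$\Sigma$ is a nonempty compact set of matrices with $I\le\sigma\sigma^\top\le KI$. For each $\sigma\in\Sigma$ there are $c>0$ and a unit vector $e$ such that $c\sigma\in\Sigma$ and $c\sigma S_e\in\Sigma$.
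\end{assum}

\begin{eg}\label{e:sigma}
The assumption holds for
\[
\Sigma_K:=\{\sigma:I\le\sigma\sigma^\top\le KI\}
\quad\text{and}\quad
\Sigma_K^{\rm diag}:=\big\{{\rm diag}(s_1,s_2,s_3):s_i\in\{1,\sqrt K\}\big\}.
\]
Indeed, let $1/c$ be the smallest singular value of $\sigma$ and $e$ a corresponding right singular vector. In the second case take $e$ to be a coordinate vector.
\end{eg}

\begin{thm}[Large uncertainty]\label{t:main}
There is an absolute constant $K_0$ such that the following holds for all $K\ge K_0$.

{\rm(i)} Under Assumption \ref{a:sigma}, the set of $\sigma\in\cA(\Sigma)$ such that $Z^\sigma$ is almost surely simple is a dense $G_\delta$ subset of $\cA(\Sigma)$.

{\rm(ii)} The set of $\P\in\cP_K$ such that $B$ is $\P$-a.s.\ simple is a dense $G_\delta$ subset of $\cP_K$.
\end{thm}

The filtration in (i) may be that of $W$. With $\Sigma=\Sigma_K^{\rm diag}$ we obtain the martingale described in the introduction. For the next result we introduce the stopping times
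\[
H_\eta:=\inf\{t\ge\eta:B_t\in B[0,t-\eta]\},\qquad\eta>0.
\]

\begin{thm}[Small uncertainty and Markov models]\label{t:persist}
Let $\cQ=\cP_K$ with $K<3/2$, or $\cQ=\cM_K$ with any $K\ge1$. Then
\[
\lim_{\eta\to0}\ \inf_{\P\in\cQ}\P[H_\eta\le1]=1 .
\]
In particular, under each $\P\in\cQ$ the path $B$ has double points almost surely.
\end{thm}

\begin{cor}\label{c:value}
{\rm(i)} $V(\cP_K)=1$ for $K<3/2$, $V(\cP_K)=0$ for $K\ge K_0$, and $V(\cM_K)=1$ for all $K$.

{\rm(ii)} For $K\ge K_0$, a quasi-continuous random variable which vanishes on all simple paths vanishes quasi-surely. In particular, $H_\eta\wedge1$ is not quasi-continuous for small $\eta$.
\end{cor}

The key to Theorem \ref{t:main} is the following result. We say that a compact set $\Gamma\subset\R^3$ is \emph{$\Sigma$-avoidable} if, for each $x\notin\Gamma$, there is $\sigma\in\cA(\Sigma)$ on the Wiener space such that $x+Z^\sigma$ almost surely never meets $\Gamma$.

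\begin{thm}\label{t:avoid}
There is an absolute constant $K_0$ such that, for all $K\ge K_0$, all $T>0$ and every unit vector $e$, almost every Brownian trace $W[0,T]$ is $\{I,S_e\}$-avoidable.
\end{thm}

Here the trace is frozen first, and the control may depend on it.

\begin{rem}
(i) Dimension three is the only one in which such a phenomenon can occur. In higher dimensions Brownian motion is itself simple \cite{DEK}. In the plane, a uniformly elliptic martingale follows any given curve closely with positive probability \cite[Section I.8]{Bass}, and a curve with a transversal self-crossing then forces a double point.

(ii) The number $\inf\{K:\text{some }\P\in\cP_K\text{ is carried by simple paths}\}$ lies in $[3/2,K_0]$. We do not determine it, and the constant $K_0$ given by our proof is extremely large.
\end{rem}

We end this section with the

\begin{proof}[Proof of Corollary \ref{c:value}]
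(i) If $B$ is simple, then $X=0$. If $H_\eta\le1$, then $X_{H_\eta\wedge1}=1$. Apply Theorems \ref{t:main} and \ref{t:persist}.

(ii) Let $\xi$ be such a random variable. By Tietze's theorem, $\P\mapsto\E^\P[|\xi|\wedge1]$ is a uniform limit of continuous functions on $\cP_K$. It vanishes on a dense set by Theorem \ref{t:main}, and hence everywhere. Finally, $1-H_\eta\wedge1$ vanishes on simple paths, but for small $\eta$ it is not almost surely zero under the Wiener measure.
\end{proof}

\section{Avoiding a Brownian trace}\label{s:avoid}

We now prove Theorem \ref{t:avoid}. By rotation invariance we may take $e=(0,0,1)$, and we write $x=(x',x_3)\in\R^2\times\R$. Throughout this section,
\[
R\ge256,\qquad b:=100R,\qquad r_j:=b^{-j},\qquad \rho_j:=r_{j-1}/32 .
\]
Notice that $\rho_j>(2R+1)r_j$. For a nonempty compact set $\Gamma$ we put $d(x):=\dist(x,\Gamma)$.

\subsection{Transparent sets}

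\begin{defn}\label{d:good}
Let $\alpha\in(0,1)$ and $\delta\in(0,\frac12]$. A level $j\ge1$ is \emph{good} for $y\in\Gamma$ if:
\begin{enumerate}
\item[(a)] there are $h_+,h_-\in(0,Rr_j]$ such that $d(y\pm h_\pm e)\ge3r_j$;
\item[(b)] the \emph{shadow}
\[
\big\{z\in\R^2:\ |z-y'|\le r_j,\ \dist\big(\{z\}\times[y_3-Rr_j,y_3+Rr_j],\Gamma\big)<2\delta r_j\big\}
\]
has area at most $\alpha r_j^2$.
\end{enumerate}
The set $\Gamma$ is \emph{$(R,\alpha,\delta)$-transparent} if there is $n_0$ such that, for all $n\ge n_0$ and all $y\in\Gamma$, at least $n/2$ of the levels $1,\dots,n$ are good for $y$.
\end{defn}

\begin{prop}\label{p:avoid}
For each $R$ there is $\alpha\in(0,1)$ with the following property. For each $\delta\in(0,\frac12]$ there is $K_0$ such that every $(R,\alpha,\delta)$-transparent set is $\{I,S_e\}$-avoidable for all $K\ge K_0$.
\end{prop}

\begin{prop}\label{p:transparent}
There is $R$ with the following property. For each $\alpha\in(0,1)$ there is $\delta\in(0,\frac12]$ such that, for all $T>0$, the trace $W[0,T]$ is almost surely $(R,\alpha,\delta)$-transparent.
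\end{prop}

Theorem \ref{t:avoid} follows by choosing $R$, $\alpha$, $\delta$ and $K_0$ in this order.

\subsection{The control}

Fix $\Gamma$ and $x\notin\Gamma$. We shall define a process $v$ with values in $\{1,K\}$ and
\[
Z_t:=x+\Big(W^1_t,\ W^2_t,\ \int_0^t\sqrt{v_s}\,dW^3_s\Big),\qquad\zeta:=\inf\{t:Z_t\in\Gamma\}.
\]
Whatever the choice of $v$, the horizontal part $Z'$ is a planar Brownian motion.

A \emph{$j$-segment} is a vertical segment of length at most $2Rr_j$, at distance at least $2\delta r_j$ from $\Gamma$, whose two endpoints are at distance at least $2r_j$ from $\Gamma$. For $j\ge1$ let
\[
F_j:=\{w\in\R^3:\ d(w)\le r_j/2\text{ and $w$ lies on a $j$-segment}\}.
\]
These sets are compact, and they form a locally finite family in $\R^3\setminus\Gamma$.

We set $v=K$ during certain time intervals $[s,t)$, called \emph{rides}, and $v=1$ otherwise. If no ride is in progress and $Z_s\in\bigcup_jF_j$, a ride starts at time $s$. Its \emph{level} is the smallest $j$ such that $Z_s\in F_j$. It ends at the first time $t$ at which one of the following occurs, the first applicable item being retained:
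\begin{itemize}
\item $d(Z_t)=r_j$, and we say that the ride is \emph{completed};
\item $|Z'_t-Z'_s|=\delta r_j$, and we say that the ride \emph{leaks};
\item $Z_t\in F_i$ for some $i<j$, and we say that the ride is \emph{interrupted}.
\end{itemize}
A new ride may start at the same time $t$. After an interruption one does, and its level is smaller. Let $J_t$ be the level of the ride in progress at time $t$, with $J_t:=\infty$ if there is none.

During a ride of level $j$, the process cannot reach the height of an endpoint of the $j$-segment on which it started, since it would then satisfy $d(Z)\ge(2-\delta)r_j>r_j$. It therefore stays within $\delta r_j$ of this segment, and
\begin{equation}\label{ride}
\delta r_j\le d(Z_u)\le r_j,\qquad|Z_u-Z_s|\le(2R+1)r_j<\rho_j,\qquad u\in[s,t].
\end{equation}
While $Z$ stays at a positive distance from $\Gamma$, the levels are bounded. Then the number of consecutive interruptions is bounded, and each uninterrupted ride moves $Z$ by a distance bounded away from zero. By continuity, rides cannot accumulate before $\zeta$. The rule thus defines $v$ on $[0,\zeta)$ by successive stopping times of the Brownian filtration, and we put $v:=1$ afterwards. Before $\zeta$ we have:
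\begin{enumerate}
\item[(R1)] if $Z_t\in F_j$, then $J_t\le j$;
\item[(R2)] if $u<t$ and $J_u\le j<J_t$, then a ride of level at most $j$ is completed or leaks at some time in $(u,t]$.
\end{enumerate}

\subsection{Visits to small balls}

Fix $T>0$ and $y\in\Gamma$, and put $\theta:=\zeta\wedge T$. Let $D_j:=D(y,\rho_j)$ and $\lambda D_j:=D(y,\lambda\rho_j)$. In particular $2D_{j+1}=D(y,r_j/16)$.

A \emph{$j$-visit} starts when $Z$ is in $D_j$ at a time before $\theta$ and no $j$-visit is in progress. It ends when $Z$ next reaches the boundary of $2D_j$, or at $\theta$ if this is earlier. A time $t<\theta$ is a \emph{$j$-arrival} if
\[
Z_t\in2D_{j+1}\quad\text{and}\quad J_t>j.
\]
Every $j$-arrival belongs to a $j$-visit. We denote by
\begin{itemize}
\item $N_j$ the expected number of $j$-visits;
\item $U_j$ the expected number of $j$-visits which contain a $j$-arrival;
\item $L_j$ the expected number of rides of level $j$ which start in $3D_j$ and leak before $\theta$.
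\end{itemize}
Fix an integer $\ell\ge1$, depending only on $b$ and $\delta$, such that $2\rho_{j+\ell}<\delta r_j$ for all $j$. By \eqref{ride},
\begin{equation}\label{far}
\text{no ride of level at most $j$ meets }2D_{j+\ell}.
\end{equation}

\begin{lem}\label{l:count}
{\rm(i)} $U_j\le N_j\le1+(K+2)T\rho_j^{-2}$.

{\rm(ii)} For $k\ge1$, the expected number of $(j+k)$-visits whose starting time is a $j$-arrival is at most $5b^{2k}U_j$. In particular, $N_{j+\ell}\le5b^{2\ell}U_j$.

{\rm(iii)} $L_j\le b^4N_{j-1}/(K\delta^2)$ for $j\ge2$.
\end{lem}

\begin{proof}
Put $A_t:=\int_0^t(2+v_s)\,ds$, so that $|Z-y|^2-A$ is a martingale. Over a sequence of disjoint stochastic intervals, the sum of the squared increments of $Z$ and the sum of the increments of $A$ have the same expectation. Moreover, from any stopping time in a $j$-visit until the end of this visit, the increment of $A$ has conditional expectation at most $4\rho_j^2$.

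(i) Every $j$-visit, except possibly one cut short by $\theta$, moves $Z$ by at least $\rho_j$. Since $A_T\le(K+2)T$, the bound follows.

(ii) Consider a $j$-visit and its first $j$-arrival. The $(j+k)$-visits which start from that time on, and before the end of the $j$-visit, are contained in the $j$-visit. As in (i), their conditional expected number is at most $1+4\rho_j^2/\rho_{j+k}^2\le5b^{2k}$. Summing over the $j$-visits gives the first claim. By \eqref{far}, every $(j+\ell)$-visit starts with a $j$-arrival, which gives the second.

(iii) A ride of level $j$ which starts in $3D_j$ stays in $4D_j\subset D_{j-1}$. If it leaks, it moves $Z'$ by $\delta r_j$. Since $v=K$ during rides,
\[
\delta^2r_j^2L_j\le2\,\E\int_0^\theta\1_{D_{j-1}}(Z_t)\1_{\{J_t=j\}}\,dt
\le\frac2K\,\E\int_0^\theta\1_{D_{j-1}}(Z_t)\,dA_t\le\frac{8\rho_{j-1}^2}{K}N_{j-1}.
\]
It remains to recall that $\rho_{j-1}=b^2r_j/32$.
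\end{proof}

The next lemma is the heart of the argument. It is crucial that its bound depends neither on $\delta$ nor on $K$.

\begin{lem}\label{l:capture}
There is an absolute constant $C_1$ such that the following holds. Let $j$ be good for $y$, and let $x\notin D_j$. Given the past at the start of a $j$-visit, the probability that this visit contains a $j$-arrival and no leak of level at most $j$ is at most $C_1b\sqrt\alpha$.
\end{lem}

\begin{proof}
Write $r:=r_j$. Let $h_\pm$ and the shadow $S$ be as in Definition \ref{d:good}. Since $y\in\Gamma$, we have $h_\pm\ge3r$. The open set
\[
O:=\{w:\ |w'-y'|<r,\ \ y_3-h_-<w_3<y_3+h_+,\ \ d(w)<r/2\}
\]
contains $2D_{j+1}$ and lies in the interior of $D_j$. If $w\in O$ and $w'\notin S$, then $\{w'\}\times[y_3-h_-,y_3+h_+]$ is a $j$-segment. Hence
\begin{equation}\label{trigger}
w\in O\setminus F_j\quad\Longrightarrow\quad w'\in S.
\end{equation}

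{\it Step 1.} Suppose that the visit $[\tau,\tau')$ contains a $j$-arrival $t$ and no leak of level at most $j$. We claim that it contains a time interval in the interior of which $Z'\in S$, and over which $W$ moves by at least $r/4$.

The visit starts on $\partial D_j$, so there is a last time $s\in[\tau,t)$ with $Z_s\notin O$. On $(s,t]$ we have $d(Z)<r/2$, so no ride of level at most $j$ is completed there. By (R2), $J>j$ on $(s,t]$. By (R1) and \eqref{trigger}, $Z'\in S$ on $(s,t]$.

The point $Z_s$ belongs to $\partial O$. On the top and bottom faces of the cylinder defining $O$ we have $d\ge2r$, so only two cases can occur. If $|Z'_s-y'|=r$, then $|W'_t-W'_s|\ge15r/16$, and the claim holds with $[s,t]$. If $d(Z_s)=r/2$, let $s'\in(s,t)$ be the first time after $s$ with $d(Z_{s'})=r/4$. On $(s,s')$ we have $J>j$ and $d(Z)>r_{j+1}$, so no ride is in progress, by \eqref{ride}. Thus $v=1$ there and $|W_{s'}-W_s|=|Z_{s'}-Z_s|\ge r/4$.

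{\it Step 2.} Consider the $\R^3$-valued martingale $M:=\int\1_{[\tau,\tau')}(u)\1_S(Z'_u)\,dW_u$. It has the same increments as $W$ on the interval found in Step 1. Hence $\sup|M|\ge r/8$ on the event under consideration.

During the visit, the planar Brownian motion $Z'$ stays in a disc of radius $2\rho_j$. The Green function of this disc has $L^2$ norm at most $C\rho_j$, for every position of the pole. By the Cauchy--Schwarz inequality,
\[
\E\Big[\int_\tau^{\tau'}\1_S(Z'_u)\,du\,\Big|\,\cG_\tau\Big]\le C\rho_j|S|^{1/2}\le Cb\sqrt\alpha\,r^2 .
\]
The lemma follows from Doob's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{p:avoid}}

Choose $\alpha$ so small that $\eps:=C_1b\sqrt\alpha$ satisfies $10b^2\sqrt\eps\le b^{-4}$. Let $\Gamma$ be $(R,\alpha,\delta)$-transparent. Put $\eps_j:=\eps$ if $j$ is good for $y$, and $\eps_j:=1$ otherwise. Fix $j_1>2\ell$ with $\rho_{j_1}<d(x)$. This choice does not depend on $y$.

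{\it Step 1.} We show that, for $j>j_1$,
\begin{equation}\label{rec}
U_j\le5b^2\eps_jU_{j-1}+\frac{5b^{2\ell+4}}{K\delta^2}\sum_{i=j-2\ell}^{j-\ell-1}U_i .
\end{equation}
The $j$-visits which contain a $j$-arrival are of two kinds.

Suppose first that the visit contains a leak of some level $i\le j$. Then $i>j-\ell$ by \eqref{far}, and the ride started in $3D_i$ by \eqref{ride}. The expected number of such visits is at most $\sum_{i=j-\ell+1}^jL_i$. By Lemma \ref{l:count} (iii) and (ii), this is bounded by the last term of \eqref{rec}.

Suppose next that it contains no such leak. During the visit $d(Z)\le r_{j-1}/16$, so no ride of level at most $j-1$ is completed. Since the visit contains a $j$-arrival, (R2) shows that $J>j-1$ at its starting time. This time is therefore a $(j-1)$-arrival. The expected number of $j$-visits starting with a $(j-1)$-arrival is at most $5b^2U_{j-1}$. By Lemma \ref{l:capture}, each of them is of the present kind with conditional probability at most $\eps_j$. This proves \eqref{rec}.

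{\it Step 2.} Put $\pi_j:=\prod_{i=1}^j(10b^2\eps_i)$ and $\lambda:=10b^2\eps<1$. Then $\pi_j\ge\lambda^j$, and $\pi_i\le\lambda^{-(j-i)}\pi_j$ for $i\le j$. Define
\[
K_0:=10\,\ell\,b^{2\ell+4}\delta^{-2}\lambda^{-2\ell},
\]
and let $K\ge K_0$. By Lemma \ref{l:count} (i), there is $C_0$ independent of $y$ such that $U_j\le C_0\pi_j$ for $j\le j_1$. If this inequality holds for all indices smaller than some $j>j_1$, then each of the two terms in \eqref{rec} is at most $C_0\pi_j/2$. Hence it holds for all $j$. By transparency, for $n\ge n_0$ and all $y\in\Gamma$,
\[
N_{n+\ell}\le5b^{2\ell}C_0\pi_n\le5b^{2\ell}C_0(10b^2\sqrt\eps)^n\le5b^{2\ell}C_0\,b^{-4n}.
\]

{\it Step 3.} Cover $\Gamma$ by $O(b^{3n})$ balls of radius $\rho_{n+\ell}/2$ centered in $\Gamma$. If $\zeta<T$, then an $(n+\ell)$-visit occurs for one of the centers. Thus $\P[\zeta<T]=O(b^{-n})$. Since $n$ and $T$ are arbitrary, $\zeta=\infty$ almost surely. \qed

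\subsection{Proof of Proposition \ref{p:transparent}}

We need to control all points of the trace at once. For this we use a variant of Kac's moment formula. Here $\P_w$ refers to Brownian motion started at $w$.

\begin{lem}\label{l:chain}
Let $(T_a)$ be a finite family of independent random compact sets, independent of $W$. Each index $a$ has a level $j(a)\in\{1,\dots,n\}$, and there are at most $q$ indices per level. Suppose that $T_a\subset G_a$ for deterministic sets $G_a$, and that
\[
\P_w[W\text{ hits }T_{a'}]\le p\min\big(1,b^{j(a)-j(a')}\big)\qquad\text{for }a\ne a',\ w\in G_a,
\]
where the probability includes the randomness of $T_{a'}$. Then
\[
\P[W\text{ hits at least $k$ of the sets}]\le qn\,b^{n/2}(2qp)^{k-1}.
\]
\end{lem}

\begin{proof}
On this event, there are distinct $a_1,\dots,a_k$ such that the successive times $\tau_i:=\inf\{t\ge\tau_{i-1}:W_t\in T_{a_i}\}$, with $\tau_0:=0$, are finite. For a fixed sequence, the strong Markov property and independence bound the probability of this by
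\[
\prod_{i=2}^kp\min\big(1,b^{j(a_{i-1})-j(a_i)}\big)
=b^{(j(a_1)-j(a_k))/2}\prod_{i=2}^kp\,b^{-|j(a_{i-1})-j(a_i)|/2}.
\]
Sum over $a_k,\dots,a_1$ in turn, using $\sum_{m\in\mathbb Z}b^{-|m|/2}\le2$.
\end{proof}

Let $\Gamma:=W[0,T]$. For $u\in r_n\mathbb Z^3$, let $E^{\rm a}_{n,u}$ be the event that, for some $y\in\Gamma\cap D(u,r_n)$, condition (a) fails at $n/4$ or more of the levels $1,\dots,n$. Define $E^{\rm b}_{n,u}$ in the same way with condition (b). There are $O(n^3b^{3n})$ such points $u$ in $D(0,n)$, and for large $n$ the corresponding balls $D(u,r_n)$ cover $\Gamma$. By the Borel--Cantelli lemma, it suffices to bound the probabilities of both events by $Cnb^{-\gamma n}$ for some $\gamma>3$, uniformly in $u$. We proceed in two steps.

{\it Step 1.} For $j\le n$, consider the $32$ balls
\[
D\Big(u\pm\frac{i}{32}Rr_je,\ 4r_j\Big),\qquad i=17,\dots,32 .
\]
If (a) fails at level $j$ for some $y\in D(u,r_n)$, then $\Gamma$ meets all $16$ balls corresponding to one of the two signs. Hence at least $4n$ balls are hit on $E^{\rm a}_{n,u}$.

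Two distinct balls of levels $j$ and $j'$ have centers at distance at least $\frac R{32}\max(r_j,r_{j'})$. Since $R\ge256$, each point of the first ball is at distance at least $\frac R{64}\max(r_j,r_{j'})$ from the center of the second. From such a point, the second ball is hit with probability at most $\frac{256}R\min(1,b^{j-j'})$. By Lemma \ref{l:chain},
\[
\P[E^{\rm a}_{n,u}]\le32\,n\,b^{n/2}(2^{14}/R)^{4n-1}.
\]
As $b=100R$, we may fix $R$ so large that $b^{7/2}(2^{14}/R)^4<1$. This gives the required bound.

{\it Step 2.} Given $\alpha$, define $\kappa$ by $\pi\kappa^2=\alpha/2$, and let $\delta\le\kappa/4$. Independently of each other and of $W$, choose $z_j$ uniformly in the annulus $\{\kappa r_j\le|z-u'|\le2r_j\}$, for $j\le n$. Let $T_j$ be the closed $2\delta r_j$-neighborhood of the segment $I_j:=\{z_j\}\times[u_3-2Rr_j,u_3+2Rr_j]$. Then
\[
T_j\subset G_j:=\{w:\kappa r_j/2\le|w-u|\le3Rr_j\}.
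\]

We first estimate the probability of hitting $T_j$. By scaling, take $r_j=1$. The function $\varphi(w):=\int_{I_j}|w-\tilde w|^{-1}d\tilde w$ is superharmonic, is at least $\log\frac1{2\delta}$ on $T_j$, and is at most $4R/|w'-z_j|$. Since $\E|w'-z_j|^{-1}$ is bounded by an absolute constant,
\[
\sup_w\P_w[W\text{ hits }T_j]\le p_\delta:=\frac{CR}{\log(1/2\delta)} .
\]
If $w\in G_j$ and $j'>j$, then $W$ must first reach $D(u,3Rr_{j'})$ in order to hit $T_{j'}$. This has probability at most $(6R/\kappa)b^{j-j'}$. Lemma \ref{l:chain} therefore applies with $q=1$ and $p:=6Rp_\delta/\kappa$.

If (b) fails at level $j$ for some $y\in D(u,r_n)$, then the shadow covers an area at least $\alpha r_j^2/2$ of the annulus. Given $W$, the set $T_j$ then meets $\Gamma$ with probability at least $\alpha/26$. Put $k:=\lceil n/4\rceil$. On $E^{\rm b}_{n,u}$, the conditional probability given $W$ that at least $k$ of the sets $T_j$ are hit is thus at least $(\alpha/26)^k$. Consequently,
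\[
\P[E^{\rm b}_{n,u}]\le(26/\alpha)^k\,n\,b^{n/2}(2p)^{k-1}.
\]
Choose $\delta$ so small that $52p/\alpha\le b^{-16}$. The last expression is then at most $Cnb^{-7n/2}$. \qed

\section{Self-avoiding martingales}\label{s:baire}

In this section we prove Theorem \ref{t:main}. Assumption \ref{a:sigma} is in force, and $K\ge K_0$ with the constant of Theorem \ref{t:avoid}. The use of Baire's theorem on a space of controls goes back to the theory of differential inclusions; see Cellina \cite{Cel}.

\subsection{Perturbation of a control}

We first observe that the anisotropic pieces of a path can be avoided without leaving $\Sigma$.

\begin{lem}\label{l:affine}
For $\sigma\in\Sigma$ and $T>0$, almost surely every translate of $\sigma W[0,T]$ is $\Sigma$-avoidable.
\end{lem}

\begin{proof}
Let $c$ and $e$ be as in Assumption \ref{a:sigma}. The process $c^{-1}W$ is a Brownian motion up to a linear time change. By Theorem \ref{t:avoid}, its trace is almost surely $\{I,S_e\}$-avoidable. Applying the invertible map $c\sigma$, we see that $\sigma W[0,T]$ is $\{c\sigma,c\sigma S_e\}$-avoidable. Both matrices belong to $\Sigma$, and avoidability is invariant under translation.
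\end{proof}

Next we show that an avoidable set can be avoided by a small modification of any given control. This will allow us to avoid several sets at once, even though they require different strategies.

\begin{lem}\label{l:perturb}
Let $t<T$ and $\sigma\in\cA(\Sigma)$. Let $\Gamma$ be a $\cG_t$-measurable random compact set which, almost surely, is $\Sigma$-avoidable, has measure zero, and does not contain $Z^\sigma_t$. Then there are $\sigma^r\in\cA(\Sigma)$, $r\in(0,1)$, such that
\[
\sigma^r=\sigma\text{ on }[0,t),\qquad
\P\big[Z^{\sigma^r}[t,T]\cap\Gamma\ne\emptyset\big]\le r,\qquad
\sigma^r\to\sigma\text{ as }r\to0 .
\]
\end{lem}

\begin{proof}
{\it Step 1.} Let $(\gamma^k)_{k\ge1}$ be a dense sequence of step processes in the space $\cA(\Sigma)$ built on the Wiener space. We regard them as nonanticipative Borel functionals of the Brownian path. For a point $x$ and a compact set $F$, put
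\[
p_k(x,F):=\P\big[(x+Z^{\gamma^k}[0,T])\cap F\ne\emptyset\big].
\]
This function is upper semicontinuous in $(x,F)$ for the Hausdorff metric, and hence Borel. By \eqref{usc}, $\inf_kp_k(x,F)=0$ whenever $F$ is $\Sigma$-avoidable and $x\notin F$.

{\it Step 2.} We define $\sigma^r$ and $Z:=Z^{\sigma^r}$ recursively. Put $\tau_0':=t$, and use $\sigma$ until
\[
\tau_i:=\inf\{u\ge\tau'_{i-1}:\dist(Z_u,\Gamma)\le r\}\wedge T .
\]
On $\{\tau_i<T\}$ we have $Z_{\tau_i}\notin\Gamma$. Let $k_i$ be the smallest $k$ with $p_k(Z_{\tau_i},\Gamma)<2^{-i}r$. From $\tau_i$ on, use $\gamma^{k_i}$ applied to the Brownian motion $W_{\tau_i+\cdot}-W_{\tau_i}$, until
\[
\tau_i':=\inf\{u\ge\tau_i:\dist(Z_u,\Gamma)\ge2r\}\wedge T .
\]
After $T$ use $\sigma$. The volatility is bounded, and $Z$ moves by at least $r$ between $\tau_i$ and $\tau_i'$ when $\tau'_i<T$. So there are finitely many switches. The set $\Gamma$ can be hit only during one of the intervals $[\tau_i,\tau_i']$. By the strong Markov property of $W$, this has probability at most $\sum_i2^{-i}r=r$.

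{\it Step 3.} Let $G_r$ be the union of the closed cubes of the grid $r\mathbb Z^3$ which meet the closed $2r$-neighborhood of $\Gamma-Z_t$. This set is $\cG_t$-measurable and takes countably many values. Moreover $|G_r|\to|\Gamma|=0$ almost surely. We have $\sigma^r_u=\sigma_u$ unless $u\in[t,T]$ and $Z_u-Z_t\in G_r$. Conditioning on the value of $G_r$ and applying Proposition \ref{p:krylov} (i), we get
\[
\E\int_0^\infty\1_{\{\sigma^r_u\ne\sigma_u\}}\,du\le C\,\E\big[1\wedge|G_r|^{1/3}\big]\longrightarrow0 .
\]
Since $\Sigma$ is bounded, $\sigma^r\to\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

(i) For rational numbers $0<s<t<T$ and $\eps>0$, let
\[
\mathcal U(s,t,T,\eps):=\big\{\sigma\in\cA(\Sigma):\ \P\big[Z^\sigma[0,s]\cap Z^\sigma[t,T]\ne\emptyset\big]<\eps\big\}.
\]
These sets are open by \eqref{usc}. If a continuous path is not simple, then either it takes the same value at two positive times or it returns to its starting point. In both cases $Z[0,s]$ meets $Z[t,T]$ for some such $s,t,T$. Hence the intersection of the sets $\mathcal U(s,t,T,\eps)$ is exactly the set in the statement. By Baire's theorem, it remains to prove that each of them is dense.

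It suffices to approximate a step process $\sigma^0$ whose grid contains $s$ and $t$. We have $Z^{\sigma^0}[0,s]=\Gamma_1\cup\dots\cup\Gamma_m$, where $\Gamma_i$ is the trace over the $i$-th interval of the grid. Given the past at the beginning of this interval, $\Gamma_i$ is a translate of the image of a Brownian trace by a fixed matrix of $\Sigma$. Thus it almost surely has measure zero, and it is almost surely $\Sigma$-avoidable by Lemma \ref{l:affine}. Given the past at the last grid point before $t$, the vector $Z^{\sigma^0}_t$ has a density. So it almost surely belongs to none of the $\Gamma_i$.

Fix $\eta>0$. We construct $\sigma^1,\dots,\sigma^m$, all equal to $\sigma^0$ on $[0,t)$, such that $\sigma^i$ is within $\eta/m$ of $\sigma^{i-1}$ and
\begin{equation}\label{induct}
\P\big[Z^{\sigma^i}[t,T]\cap\Gamma_l\ne\emptyset\big]<\eps/m\qquad\text{for all }l\le i .
\end{equation}
Given $\sigma^{i-1}$, apply Lemma \ref{l:perturb} to $\sigma^{i-1}$ and $\Gamma_i$. For small $r$, the resulting control satisfies \eqref{induct} for $l=i$. By \eqref{usc}, it also satisfies the finitely many strict inequalities with $l<i$. We take it as $\sigma^i$.

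Since $Z^{\sigma^m}[0,s]=\Gamma_1\cup\dots\cup\Gamma_m$, the control $\sigma^m$ belongs to $\mathcal U(s,t,T,\eps)$. It is within $\eta$ of $\sigma^0$.

(ii) The events $\{B[0,s]\cap B[t,T]\ne\emptyset\}$ are closed in $\Omega$, so the set in the statement is a $G_\delta$ by the same argument. Let $\P\in\cP_K$ and $a_t:=d\langle B\rangle_t/dt$. Under $\P$, the process $W:=\int a^{-1/2}dB$ is a Brownian motion in the augmented canonical filtration, and $B=Z^\sigma$ with $\sigma:=a^{1/2}\in\cA(\Sigma_K)$. By (i), there are $\sigma^n\to\sigma$ in $\cA(\Sigma_K)$ such that $Z^{\sigma^n}$ is almost surely simple. The laws of these processes belong to $\cP_K$ and converge to $\P$. \qed

\section{Persistence of double points}\label{s:persist}

We finally prove Theorem \ref{t:persist}. In this section, the positive constants $c$ and $C$ depend only on $K$ and may change from line to line. It is enough to find $c_0>0$ and $T>3$ such that
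\begin{equation}\label{onescale}
\P\big[B[0,2]\cap B[3,T]\ne\emptyset\big]\ge c_0\qquad\text{for all }\P\in\cQ .
\end{equation}
Indeed, divide $[0,1]$ into $m$ equal intervals. By Property (P), given the past, each of them contains with probability at least $c_0$ two times which differ by at least $1/(mT)$ and at which $B$ takes the same value. Thus $\P[H_\eta>1]\le(1-c_0)^m$ for $\eta\le1/(mT)$.

\subsection{Small uncertainty}

Let $K<3/2$, $\P\in\cP_K$ and $\beta:=2K-1\in[1,2)$. We adapt the classical energy method \cite{MP}. For $I\le a\le KI$ and $x\ne0$, put $a_x:=x^\top ax/|x|^2$. Then $1\le a_x\le K$ and $2\le\tr a-a_x\le2K$.

{\it Step 1.} Let $f(x):=(|x|^2+\eta)^{1-\beta/2}$ with $\eta>0$. Then
\[
\tr(aD^2f)\ge(2-\beta)(|x|^2+\eta)^{-\beta/2}(\tr a-\beta a_x)\ge(2-\beta)(2-K)(|x|^2+\eta)^{-\beta/2}.
\]
Applying It\^o's formula and sending $\eta\to0$, we obtain $\E^\P\int_s^2|B_t-B_s|^{-\beta}dt\le C$ for $s\le2$.

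Let $\mu$ be the occupation measure of $B$ on $[0,2]$, and put $u_\mu(x):=\int|x-y|^{-\beta}\mu(dy)$. We have shown that $\E^\P\int u_\mu\,d\mu\le C$. So there is $M=M(K)$ such that, with probability at least $1/2$,
\begin{equation}\label{energy}
\int u_\mu\,d\mu\le M\qquad\text{and}\qquad\sup_{t\le3}|B_t|\le M .
\end{equation}
On this event, let $\tilde\mu$ be the restriction of $\mu$ to the closed set $\{u_\mu\le M\}$, and let $F\subset B[0,2]$ be its support. Its mass $m$ is at least $1$. Its potential $u:=u_{\tilde\mu}$ is at most $M$ on $F$. Comparing any point with a nearest point of $F$, we see that $u\le2^\beta M\le4M$ everywhere.

{\it Step 2.} By the choice of $\beta$,
\[
\tr\big(aD^2|x|^{-\beta}\big)=\beta|x|^{-\beta-2}\big[(\beta+1)a_x-(\tr a-a_x)\big]\ge0 .
\]
Hence, on the $\cF_3$-measurable event \eqref{energy}, $u(B_t)$ is a bounded submartingale for $t\ge3$ until $B$ approaches $F$. We have $u(B_3)\ge m(2M)^{-\beta}$, while $u\le m(4M)^{-\beta}$ on $\{|x|=5M\}$. Stop when $B$ is within $\eta$ of $F$ or when $|B|=5M$, and send $\eta\to0$. It follows that $B$ hits $F$ before $|B|=5M$ with conditional probability at least
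\[
\frac{(2M)^{-\beta}-(4M)^{-\beta}}{4M}.
\]
The time needed to reach $|B|=5M$ has conditional expectation at most $25M^2/3$. By Markov's inequality, \eqref{onescale} holds for large $T$. \qed

\subsection{Markov models}

Let $(\P_{s,x})$ be a Markov model and $\P:=\P_{0,0}$. We shall use the second moment method. The transition densities need not satisfy Gaussian bounds, but Harnack's inequality gives such bounds at those points where the expected occupation measure is regular. This idea is related to Escauriaza's estimates \cite{Esc} for fundamental solutions.

For $z=(t,y)$ and $w=(s,x)$, let $\|z-w\|:=|t-s|^{1/2}\vee|y-x|$, and put
\[
Q_\rho(z):=\{w:\|z-w\|\le\rho\},\qquad Q^-_\rho(z):=[t-4\rho^2,t-3\rho^2]\times D(y,\rho)\subset Q_{2\rho}(z).
\]
Let $\nu$ and $\nu'$ be the expected occupation measures of $(t,B_t)$ under $\P_{0,0}$ and $\P_{3,0}$. Finally, put
\[
\Lambda_1:=[1,2]\times D(0,1),\qquad\Lambda_2:=[4,5]\times D(0,1),\qquad\Lambda:=[\tfrac12,6]\times D(0,2).
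\]

{\it Step 1.} We claim that there is a Borel set $E\subset\Lambda_1\cup\Lambda_2$ with $|(\Lambda_1\cup\Lambda_2)\setminus E|\le\frac12|D(0,1)|$ such that, for all $z\in E$ and $\rho\le1/4$,
\begin{equation}\label{regular}
c\rho^5\le\nu(Q_\rho(z))\le C\rho^5,\qquad\nu(Q^-_\rho(z))\ge c\rho^5,\qquad\nu'(Q_\rho(z))\ge c\rho^5\ \text{ if }z\in\Lambda_2 .
\end{equation}
Since $\nu(\Lambda)\le6$, the upper bound holds outside a set of measure $O(1/C)$, by the maximal inequality for parabolic balls.

For the lower bounds, let $g$ be the density of the absolutely continuous part of $\nu$, and let $A_\eta:=\Lambda\cap\{g<\eta\}$. Apply Proposition \ref{p:krylov} (ii) to $A_\eta$, from which a null set carrying the singular part of $\nu$ is removed. This shows that $|A_\eta|\to0$ as $\eta\to0$, uniformly over all models. If $Q$ is $Q_\rho(z)$ or $Q^-_\rho(z)$ and $\nu(Q)<\eta|Q|/2$, then $A_\eta$ fills at least half of $Q$. The maximal function of $\1_{A_\eta}$ at $z$ then exceeds an absolute constant, and such points $z$ form a set of measure $O(|A_\eta|)$. The same argument on $[\frac72,6]\times D(0,2)$ applies to $\nu'$. The claim follows.

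{\it Step 2.} For $\eps\le1/40$ and $z=(t,y)\in E$, define
\[
\Phi(z):=\frac1{|Q_\eps(z)|}\int\1_{Q_\eps(z)}(u,B_u)\,du,\qquad h_z(w):=\E^{\P_w}[\Phi(z)],
\]
where under $\P_w$ the integral starts at the initial time. The function $h_z$ is caloric in every cylinder disjoint from $Q_\eps(z)$, and $c\le h_z(0,0)\le C$ by \eqref{regular}. We claim that
\begin{equation}\label{green}
h_z(w)\le C\big(\|z-w\|\vee\eps\big)^{-3}\qquad\text{for all }w\in\Lambda .
\end{equation}
Let $w=(s,x)$ and $\rho:=\|z-w\|$. We may assume that $s<t+\eps^2$, since otherwise $h_z(w)=0$. If $\rho\le10\eps$, then \eqref{green} follows from $\Phi(z)\le C\eps^{-3}$.

Suppose that $10\eps\le\rho\le1/4$, and let $\tilde w\in Q^-_\rho(z)$. The polygonal line from $w$ to $(t-2\rho^2,x)$ and then to $\tilde w$ runs backward in time and stays at distance at least $\rho$ from $z$. A bounded number of applications of Proposition \ref{p:krylov} (iii) along it gives $h_z(w)\le Ch_z(\tilde w)$. By the Markov property, $h_z(0,0)=\E^\P[h_z(u,B_u)]$ for $u\le t-3\rho^2$. Integrating over $u\in[t-4\rho^2,t-3\rho^2]$, we obtain
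\[
\rho^2h_z(0,0)\ge\int_{Q^-_\rho(z)}h_z\,d\nu\ge c\,h_z(w)\,\rho^5 ,
\]
which is \eqref{green}. If $\rho\ge1/4$, the same chaining from $w$ to $(s\wedge\frac34,x)$ and then to $(0,0)$ gives $h_z(w)\le Ch_z(0,0)\le C$. This proves \eqref{green}.

Chaining from $(3,0)$ to $w$ and using \eqref{regular}, we also get
\begin{equation}\label{lower}
h_z(w)\ge c\,h_z(3,0)\ge c\qquad\text{for }z\in E\cap\Lambda_2,\ \ w\in[\tfrac12,\tfrac52]\times D(0,2).
\end{equation}

{\it Step 3.} Let $G$ be the set of $(t_1,t_2,y)$ such that $(t_i,y)\in E\cap\Lambda_i$ for $i=1,2$. By Step 1, $|G|\ge\frac12|D(0,1)|$. Consider
\[
Y_\eps:=\int_G\Phi(t_1,y)\,\Phi(t_2,y)\,dt_1\,dt_2\,dy .
\]
By the Markov property, \eqref{regular} and \eqref{lower}, we have $\E^\P[Y_\eps]\ge c$.

For the second moment, let $z_i,\tilde z_i\in E\cap\Lambda_i$. We split the product of the four time integrals according to the order of the times, and apply the Markov property and \eqref{green}. Since $\|w-\tilde z\|\vee\eps\ge\frac12\|z-\tilde z\|$ for $w\in Q_\eps(z)$, this gives
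\[
\E^\P\big[\Phi(z_1)\Phi(\tilde z_1)\Phi(z_2)\Phi(\tilde z_2)\big]\le C\,\|z_1-\tilde z_1\|^{-3}\,\|z_2-\tilde z_2\|^{-3}.
\]
Now $\int_\R\|(t,y)-(\tilde t,\tilde y)\|^{-3}d\tilde t=6/|y-\tilde y|$. Therefore
\[
\E^\P[Y_\eps^2]\le C\int_{D(0,1)}\int_{D(0,1)}\frac{dy\,d\tilde y}{|y-\tilde y|^2}\le C ,
\]
and $\P[Y_\eps>0]\ge c$ by the Cauchy--Schwarz inequality.

On $\{Y_\eps>0\}$, the traces $B[1-\eps^2,2+\eps^2]$ and $B[4-\eps^2,5+\eps^2]$ are at distance at most $2\eps$. As $\eps\downarrow0$, the latter events decrease to $\{B[1,2]\cap B[4,5]\ne\emptyset\}$. This proves \eqref{onescale} with $T=5$, and completes the proof of Theorem \ref{t:persist}. \qed

\end{document}
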